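\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\Cay}{Cay}

\begin{document}

\title{Off-diagonal Ramsey Cayley graphs on $\mathbb{F}_2^n$ and other solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alon \cite{alon} conjectured that every finite group carries a Cayley graph which is, up to a constant, as good a Ramsey graph as any graph can be. Random Cayley graphs on $\F_2^n$ fail to have this property because of the large number of subspaces. In this paper we prove an off-diagonal form of the conjecture for all abelian groups, and more generally for all solvable groups of bounded derived length: for $s\leq \log N/\log\log N$, such a group of order $N$ has a $K_s$-free Cayley graph with independence number at most $N^{C/s}$. For $\F_2^n$ and $\F_3^n$ we obtain the bound $sN^{C/s}$ for all $s\leq \log N/\log\log\log N$, which is a triple logarithm away from Alon's conjecture itself. Apart from the value of $C$, these bounds are best possible even among all graphs.
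\end{abstract}

\maketitle

\section{Introduction}

A graph cannot have both a very small clique number $\omega$ and a very small independence number $\alpha$. By the theorem of Erd\H{o}s and Szekeres \cite{erdosszekeres}, every graph on $N$ vertices with $\omega<s$ satisfies
\begin{equation}\label{E:ES}
\alpha\geq s\left(N^{1/s}/e-1\right).
\end{equation}
Random graphs show that this is the truth up to a constant in the exponent: for $2\leq s\leq \log N$ there are graphs with
\begin{equation}\label{E:goal}
\omega<s\quad\text{and}\quad \alpha\leq sN^{C/s},
\end{equation}
see \cite{spencer} (throughout, $\log$ is the logarithm to base $2$). Brada\v{c} \cite{bradac} recently showed that one can take $C=1+o(1)$ when both $s$ and $N^{1/s}$ tend to infinity.

It is natural to ask whether such graphs can be found among the Cayley graphs of a prescribed group $G$ of order $N$. Here, for a symmetric set $S\subset G\setminus\{1\}$, the \emph{Cayley graph} $\Cay(G,S)$ joins $x,y\in G$ when $xy^{-1}\in S$. The diagonal case is a well-known conjecture of Alon \cite{alon}: every finite group should have a Cayley graph with $\omega,\alpha=O(\log N)$. Green \cite{green} showed that for cyclic groups a random choice of $S$ succeeds, but that on $\F_2^n$ it gives $\omega$ and $\alpha$ of order $n\log n$. Mrazovi\'c \cite{mrazovic} sharpened the latter result, and showed that for most $n$ the largest clique is a subspace. Conlon, Fox, Pham and Yepremyan \cite{cfpy} proved the bound $O(\log N\log\log N)$ for every group. Using a nonuniform random choice of $S$, they also proved the conjecture for abelian groups whose order has a small $\{2,3\}$-part. Schildkraut \cite{schildkraut} obtained a result of this type for nonabelian groups, and Li \cite{li} proved the conjecture for abelian groups with $O(\log N/\log\log N)$ generators. For $\F_2^n$ and $\F_3^n$, none of these results improves on the random Cayley graph.

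Subspaces remain an obstacle away from the diagonal. Whatever its density, a random Cayley graph on $\F_2^n$ which is $K_s$-free has independence number $N^{\Omega(\log s/s)}$ (see Proposition~\ref{P:random}), so it misses \eqref{E:goal} by an unbounded factor in the exponent. In this paper we remove this factor.

\begin{theorem}\label{T:main}
For every $d$ there is a constant $C$ with the following property. Let $G$ be a solvable group of order $N\geq 16$ and derived length at most $d$, and let $s$ be an integer with $2\leq s\leq \log N/\log\log N$. Then $G$ has a Cayley graph with
$$\omega<s\quad\text{and}\quad \alpha\leq N^{C/s}.$$
\end{theorem}

In particular, a single constant works for all finite abelian groups, with no condition on their order or rank. The theorem also covers all nilpotent groups of any bounded class. By \eqref{E:ES}, only the value of $C$ can be improved.

The vector spaces of characteristic $2$ and $3$ are exactly those for which Alon's conjecture was left open in \cite{cfpy}. For these groups we can come much closer to the diagonal.

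\begin{theorem}\label{T:near}
There is an absolute constant $C$ with the following property. Let $G$ be a vector space over $\F_2$ or $\F_3$ of order $N\geq16$, and let $s$ be an integer with $2\leq s\leq \log N/\log\log\log N$. Then $G$ has a Cayley graph with
$$\omega<s\quad\text{and}\quad \alpha\leq sN^{C/s}.$$
\end{theorem}

For example, $\F_2^n$ has a Cayley graph with $\omega<n/\log\log n$ and $\alpha\leq n(\log n)^{O(1)}$. A random Cayley graph with such a small clique number has independence number larger than every fixed power of $n$.

We do not prove Alon's conjecture. For $\F_2^n$ and $\F_3^n$ it would follow if Theorem~\ref{T:near} could be extended to $s=\lfloor \log N\rfloor$, and our method stops short of this. We were also unable to treat arbitrary finite groups in Theorem~\ref{T:main}.

Our generating set will be an intersection $R\cap T$, where $T$ is a sparse random set and $R$ is algebraic. The set $T$ destroys all cliques $X$ of \emph{large doubling}, that is, those with $|XX^{-1}|\geq |X|\log |X|$. This follows from a counting theorem in \cite{cfpy}, as we explain in Section~\ref{S:large}. The task of $R$ is to exclude all cliques of small doubling without creating large independent sets. In \cite{cfpy} small doubling is excluded by imposing relations between $x$ and its multiples, which is not possible in exponent $2$ or $3$. Our main observation is that in these two cases one can take
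$$R=\{x\colon P(x)=1\},$$
where $P$ is a random polynomial of degree $\Theta(\log s)$ \emph{vanishing at the origin}. For every such $P$, the polynomial Fre\u{\i}man--Ruzsa theorem \cite{ggmt1,ggmt2} and the rank argument of Croot, Lev and Pach \cite{clp} rule out large cliques of small doubling. On the other hand, a random $P$ takes the value $1$ on every large difference set. For this second point we follow Alrabiah, Goodman, Mosheiff and Ribeiro \cite{agmr}, who studied random polynomials as dispersers for sumsets. The general plan of randomly sparsifying an algebraic graph is familiar from work on Ramsey numbers, see e.g.\ \cite{mubayiverstraete,bradac}.

We study the polynomial graphs in Section~\ref{S:small} and pass to abelian and solvable groups in Section~\ref{S:groups}. Theorems~\ref{T:main} and~\ref{T:near} are proved in Sections~\ref{S:main} and~\ref{S:near}. In Section~\ref{S:optimality} we compare them with arbitrary graphs and with random Cayley graphs.

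\section{Notation}\label{S:notation}

We always write $n=\log N$, and $q$ always denotes $2$ or $3$. The \emph{class} of a group element $x$ is the set $\{x,x^{-1}\}$. A \emph{$p$-random symmetric set} contains each class other than $\{1\}$ independently with probability $p$. Right translations are automorphisms of $\Cay(G,S)$, and we use this without comment.

Abelian groups are written additively. We write $iX$ for the $i$-fold sumset of $X$, and we put $i\cdot X=\{ix\colon x\in X\}$ and $G[i]=\{x\in G\colon ix=0\}$. We use two standard inequalities, both of which can be found in \cite{taovu}. The first is the Pl\"unnecke--Ruzsa inequality: in an abelian group, $|X-X|\leq K|X|$ implies
\begin{equation}\label{E:plunnecke}
|iX-jX|\leq K^{i+j}|X|.
\end{equation}
The second is Ruzsa's triangle inequality, which gives $|AA^{-1}||B|\leq |AB^{-1}|^2$ in any group.

For real $D\geq 0$, let $M_q(r,D)$ be the number of monomials in $r$ variables with total degree at most $D$ and all exponents less than $q$. This is the dimension of the space of functions on $\F_q^r$ given by polynomials of degree at most $D$. It is nondecreasing in both $r$ and $D$.

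\section{Sets of large doubling}\label{S:large}

In this section we describe what happens when the generating set of a Cayley graph is intersected with a random set. The main tool is Theorem 1.2 from \cite{cfpy}.

\begin{theorem}[Conlon, Fox, Pham and Yepremyan]\label{T:count}
There is an absolute constant $C_0\geq1$ such that, in any group of order $N$, the number of $k$-element sets $X$ with $|XX^{-1}|\leq Kk$ is at most $N^{C_0(K+\ln k)}(C_0K)^k$.
\end{theorem}

For the rest of the paper we fix $B=12C_0+4$.

\begin{lemma}\label{L:cliques}
Let $G$ be a group of order $N$ and let $4\leq s\leq n$. Suppose that every clique $X$ of size $s$ in $\Cay(G,R)$ satisfies $|XX^{-1}|\geq s\log s$. If $T$ is a $p$-random symmetric set with $p=N^{-B/s}$, then $\Cay(G,R\cap T)$ is $K_s$-free with probability at least $3/4$.
\end{lemma}

\begin{proof}
We group the $s$-cliques of $\Cay(G,R)$ according to the integer $K=\lceil |XX^{-1}|/s\rceil$, which is at least $\log s\geq 2$. Since $s\leq n$, we have $(C_0K)^s\leq N^{C_0K}$, so by Theorem~\ref{T:count} there are at most $N^{3C_0K}$ cliques with a given $K$. For each of them, $XX^{-1}\setminus\{1\}$ consists of at least $(K-1)s/2\geq Ks/4$ classes, and all of these lie in $T$ with probability at most $N^{-BK/4}$. The expected number of surviving cliques is therefore at most $\sum_{K\geq2}N^{-K}<1/4$.
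\end{proof}

For Theorem~\ref{T:main}, the following crude bound on independent sets is enough.

\begin{lemma}\label{L:thinning}
Let $G$ be a group of order $N\geq 16$, and suppose that $\Cay(G,R)$ has independence number at most $\beta$. If $T$ is a $p$-random symmetric set, then with probability at least $3/4$ the independence number of $\Cay(G,R\cap T)$ is less than $4\lceil 8\beta n/p\rceil^4$.
\end{lemma}

\begin{proof}
Let $k=\lceil 8\beta n/p\rceil$. Call a $k$-element set $\{x_1,\dots,x_k\}$ \emph{rainbow} if the elements $x_ix_j^{-1}$, $i<j$, lie in distinct classes. We claim that every set $X$ with $|X|\geq 4k^4$ contains a rainbow set. Choose $x_1,\dots,x_k$ independently and uniformly from $X$. Two given points coincide with probability $1/|X|$. Two given distinct pairs of indices produce the same class with probability at most $2/|X|$, as we see by exposing last an index which belongs to only one of the pairs. The total failure probability is at most $3k^4/|X|<1$, and the claim follows.

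By Tur\'an's theorem, every $k$-element set spans at least $\frac k2(\frac k\beta-1)\geq k^2/4\beta$ edges of $\Cay(G,R)$. In a rainbow set these edges survive independently. Hence the probability that some rainbow set is independent in $\Cay(G,R\cap T)$ is at most $N^k e^{-pk^2/4\beta}\leq 2^{nk}e^{-2nk}<1/4$.
\end{proof}

\section{Sets of small doubling}\label{S:small}

We now construct the set $R$ in the group $\F_q^a$. For an integer $D\geq 0$, let $\mathcal{P}_D$ be the vector space of functions $P\colon\F_q^a\to\F_q$ which are given by polynomials of degree at most $D+2$ and satisfy
$$P(0)=0\quad\text{and}\quad P(-x)=P(x)\text{ for all }x.$$
For $P\in\mathcal{P}_D$ the set $R_P=\{x\colon P(x)=1\}$ is symmetric and does not contain $0$.

To control the cliques we need the polynomial Fre\u{\i}man--Ruzsa theorem of Gowers, Green, Manners and Tao \cite[Theorem 1.1]{ggmt2}; the case $q=2$ is in \cite{ggmt1}. It is stated there for $X+X$, and the following form is obtained by using \eqref{E:plunnecke}.

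\begin{theorem}[Gowers, Green, Manners and Tao]\label{T:pfr}
There is an absolute constant $C_1\geq1$ such that every nonempty $X\subset\F_q^a$ with $|X-X|\leq K|X|$ is covered by at most $(2K)^{C_1}$ cosets of a subspace of size at most $|X|$.
\end{theorem}

\begin{proposition}\label{P:polyclique}
Let $P\in\mathcal{P}_D$, and let $X$ be a nonempty clique in $\Cay(\F_q^a,R_P)$ with $|X-X|=K|X|$. Then
$$|X|\leq 2(2K)^{C_1}M_q\left(\lfloor\log_q|X|\rfloor,\,D/2+1\right).$$
\end{proposition}

\begin{proof}
By Theorem~\ref{T:pfr}, it is enough to show that a clique $X'$ contained in a subspace $V$ of dimension $v$ has at most $2M_q(v,D/2+1)$ elements. We use the argument of \cite{clp}. The matrix $(1-P(x-y))_{x,y\in X'}$ is the identity matrix, since $P(0)=0$ and $X'$ is a clique. Choose coordinates on $V$ and expand $1-P(x-y)$ into monomials, reducing all exponents below $q$. Each monomial has degree at most $D/2+1$ in $x$ or in $y$. Collecting the terms according to this factor of low degree, we write the matrix as a sum of at most $2M_q(v,D/2+1)$ matrices of rank at most one.
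\end{proof}

We turn to independent sets. We say that $Y\subset\F_q^a$ is \emph{$D$-interpolating} if every function $Y\to\F_q$ agrees on $Y$ with a polynomial of degree at most $D$. This property passes to subsets and is preserved by invertible affine maps. If a linear map $\pi$ is injective on $Y$ and $\pi(Y)$ is $D$-interpolating, then so is $Y$. Also, the Cartesian product of two $D$-interpolating sets is $2D$-interpolating.

\begin{lemma}\label{L:independent}
Every $D$-interpolating set $Y$ has a subset $Y'$, whose elements are nonzero and lie in distinct classes, such that $|Y'|\geq(|Y|-1)/q$ and the following holds. If $P$ is chosen uniformly from $\mathcal{P}_D$, then the values $P(y)$, $y\in Y'$, are independent and uniformly distributed.
\end{lemma}

\begin{proof}
By averaging, there is a linear form $\ell$ for which $Y'=\{y\in Y\colon \ell(y)=1\}$ has at least $(|Y|-1)/q$ elements. These are nonzero and lie in distinct classes. If $f$ is a monomial of degree at most $D$, then one of $\ell f$ and $\ell^2f$ is homogeneous of positive even degree. It belongs to $\mathcal{P}_D$ and agrees with $f$ on $Y'$. So the evaluation map $\mathcal{P}_D\to\F_q^{Y'}$ is linear and surjective, which gives the claim.
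\end{proof}

The next lemma supplies large interpolating sets. Bounds of this kind are known, see \cite{keevashsudakov,niewang,agmr}, but the proof is short.

\begin{lemma}\label{L:interpolate}
Let $r,D\geq0$ be integers.
\begin{enumerate}
\item[(i)] If $Y\subset \F_q^a$ and $|Y|\geq q^r$, then there is a linear map $\pi\colon\F_q^a\to\F_q^r$ with $|\pi(Y)|\geq q^r/2$.
\item[(ii)] Every subset of $\F_q^r$ of size at least $q^r/2$ has a $D$-interpolating subset of size at least $M_q(r,D)/2$.
\item[(iii)] Every $Y\subset\F_q^a$ with $|Y|\geq q^r$ has a $D$-interpolating subset of size at least $M_q(r,D)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a uniformly random linear map $\pi$, the expected number of pairs $(x,y)\in Y^2$ with $\pi(x)=\pi(y)$ is at most $|Y|+|Y|^2q^{-r}\leq 2|Y|^2q^{-r}$. Part (i) follows by the Cauchy--Schwarz inequality. By linear algebra, $\F_q^r$ has a $D$-interpolating subset $I$ of size $M_q(r,D)$. All translates of $I$ are $D$-interpolating, and one of them has at least half of its points in the given set. This proves (ii), and (iii) follows by combining (i) and (ii).
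\end{proof}

For $q=2$, the following proposition is essentially the theorem on sumset dispersers from \cite{agmr}, whose strategy we use.

\begin{proposition}\label{P:disperser}
Let $q^a\leq N$, let $E\geq1$ be an integer, and put $k=\lceil 13n\rceil$ and $r=\lceil E(2k)^{1/E}\rceil$. Then there is $P\in\mathcal{P}_{2E}$ such that $\Cay(\F_q^a,R_P)$ has independence number less than $q^{2r}$.
\end{proposition}

\begin{proof}
Call a pair of $k$-element sets $(U,W)$ \emph{free} if $U-W$ has $k^2$ elements and is $2E$-interpolating. Choose $P$ uniformly from $\mathcal{P}_{2E}$. By Lemma~\ref{L:independent}, for a free pair the set $U-W$ misses $R_P$ with probability at most $(2/3)^{(k^2-1)/3}\leq 2^{-k^2/6}$. Since $N^{2k}2^{-k^2/6}<1$, we may fix $P$ so that $R_P$ meets $U-W$ for every free pair.

It remains to find a free pair inside an arbitrary set $X$ with $|X|\geq q^{2r}$. Lemma~\ref{L:interpolate}(i) gives a linear map $\pi=(\pi_1,\pi_2)$ to $\F_q^r\times\F_q^r$ such that $\pi(X)$ has density at least $1/2$. So $\pi(X)$ contains at least half of some row $\F_q^r\times\{w\}$ and at least half of some column $\{u\}\times\F_q^r$. We have $M_q(r,E)\geq\binom rE\geq (r/E)^E\geq 2k$. By Lemma~\ref{L:interpolate}(ii), there is therefore a $k$-element set $U\subset X$ on which $\pi_2=w$ and which $\pi_1$ maps injectively onto an $E$-interpolating set. Likewise, there is a $k$-element set $W\subset X$ on which $\pi_1=u$ and which $\pi_2$ maps injectively onto an $E$-interpolating set. Now
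$$\pi(U-W)=(\pi_1(U)-u)\times(w-\pi_2(W))$$
has $k^2$ elements and is $2E$-interpolating. Hence $(U,W)$ is free.
\end{proof}

\section{From vector spaces to solvable groups}\label{S:groups}

We say that a Cayley graph is \emph{$(\epsilon,m)$-good} if each of its cliques $X$ with $|X|\geq m$ satisfies $|XX^{-1}|\geq|X|^{1+\epsilon}$. Put
$$\phi_C(m)=C\,n^{C/\log m}\log m.$$
Note that $\phi_1(m)\geq\log n$ and that $\phi_C(m^{1/j})\leq\phi_{jC}(m)$ for $j\geq1$. The goal of this section is the following result.

\begin{theorem}\label{T:host}
For every $d$ there are positive constants $\epsilon$, $C$ and $m_0$ such that, whenever $m_0\leq m\leq n$, every solvable group of order at most $N$ and derived length at most $d$ has an $(\epsilon,m)$-good Cayley graph with $\log\alpha\leq\phi_C(m)$.
\end{theorem}

\begin{proof}
The proof has three steps. Each step uses the previous ones, at the price of decreasing $\epsilon$ and increasing $C$ and $m_0$.

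\medskip
\emph{Step 1: the groups $\F_q^a$.} Let $E=\lfloor\frac1{10}\log m\rfloor$, and take $P\in\mathcal{P}_{2E}$ from Proposition~\ref{P:disperser}. Then $\log\alpha\leq 8E(2\lceil13n\rceil)^{1/E}\leq\phi_C(m)$ for a suitable $C$.

Let $X$ be a clique with $|X|\geq m$ and $|X-X|=K|X|$, and put $v=\lfloor\log_q|X|\rfloor$. Giving a monomial of degree $j$ the weight $4^{-j}$, we see that
$$M_q(v,E+1)\leq 4^{E+1}\left(1+4^{-1}+\dots+4^{-(q-1)}\right)^v\leq 4|X|^{1/5}|X|^{1/3}.$$
Proposition~\ref{P:polyclique} now gives $8(2K)^{C_1}\geq|X|^{7/15}$. So $K\geq |X|^{\epsilon}$ for an absolute constant $\epsilon>0$, provided $m_0$ is large.

\medskip
\emph{Step 2: abelian groups.} Apply Step 1 to $G[2]$ and $G[3]$, with $m^{1/4}$ in place of $m$. This gives sets $R_2\subset G[2]$ and $R_3\subset G[3]$ whose Cayley graphs on these subgroups are $(\epsilon,m^{1/4})$-good and have independence number at most $\beta$, where $\log\beta\leq\phi_{4C}(m)$. For the other elements we use a one-sided variant of the construction in \cite{cfpy}. Assign independent uniform labels $\xi(x)=\xi(-x)\in\{0,1\}$ to the classes of $G$, and put
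$$R_0=\{x\in G\setminus(G[2]\cup G[3])\colon \xi(x)=1,\ \xi(2x)=0\},\qquad R=R_0\cup R_2\cup R_3.$$
If $x\in R_0$ then $2x\notin R_0$. It follows that
\begin{equation}\label{E:nodouble}
x\in R\text{ and }2x\in R\quad\Longrightarrow\quad x\in G[12].
\end{equation}

We first bound the independence number. Let $k=\lceil13n\rceil$. Call a tuple $(x_1,\dots,x_k)$ \emph{generic} if no difference $x_i-x_j$ with $i<j$ lies in $G[2]\cup G[3]$, and the $2\binom k2$ elements $x_i-x_j$ and $2(x_i-x_j)$ with $i<j$ lie in distinct classes. For a generic tuple, the events $x_i-x_j\in R_0$ are independent and have probability $1/4$. As $N^k(3/4)^{\binom k2}<1$, we may fix $\xi$ so that every generic tuple spans an edge.

Suppose that $X$ is an independent set with $|X|\geq 20\beta k^4$. Every coset of $G[2]$ or $G[3]$ contains at most $\beta$ points of $X$. Choose $x_1,\dots,x_k$ independently and uniformly from $X$. A given difference lies in $G[2]\cup G[3]$ with probability at most $2\beta/|X|$, and if it does not, then it is not in the same class as its double. Now consider two distinct pairs of indices, and expose last an index $i$ which belongs to only one of them. For the two pairs to produce a common class, $x_i$ must take one of four given values, or $2x_i$ must take one of four given values. This has probability at most $8\beta/|X|$. So the tuple is generic with probability at least $1-10\beta k^4/|X|>0$, a contradiction. Thus $\log\alpha\leq\log\beta+O(\log n)$, as required.

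Next, let $X$ be a clique with $|X|\geq m$ and $|X-X|=K|X|$. Let $f$ be the largest number of points of $X$ in a coset of $G[2]$ or $G[3]$. We claim that, for $q\in\{2,3\}$,
\begin{equation}\label{E:fibres}
iX-jX\text{ has at most }K^{i+j+1}f\text{ points in any coset of }G[q].
\end{equation}
Indeed, $X$ meets at least $|X|/f$ cosets of $G[q]$. So if $Z\subset iX-jX$ lies in one coset, then $|Z||X|/f\leq|X+Z|\leq K^{i+j+1}|X|$ by \eqref{E:plunnecke}.

Let $X^*\subset X$ contain exactly one point from each coset of $G[12]$ that meets $X$, so that $|X^*|=|12\cdot X|$. The map $(x,y)\mapsto x+2y$ is injective on $X\times X^*$. To see this, suppose that $x+2y=x'+2y'$ with $y\neq y'$. Then $z=y-y'$ is not in $G[12]$, while both $z$ and $2z=x'-x$ are nonzero differences of points of the clique. This contradicts \eqref{E:nodouble}. Hence $|X||X^*|\leq|3X|$, and so $|12\cdot X|\leq K^3$.

We now bound the fibres of the multiplication maps $X\to2\cdot X\to4\cdot X\to12\cdot X$. Since $2\cdot X\subset 2X$ and $4\cdot X\subset 4X$, \eqref{E:fibres} gives
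$$|X|\leq f\cdot K^3f\cdot K^5f\cdot|12\cdot X|\leq K^{11}f^3.$$
So either $K\geq|X|^{1/44}$, or $f\geq|X|^{1/4}\geq m^{1/4}$. In the second case, let $X_0\subset X$ consist of $f$ points in a coset of $G[q]$. A translate of $X_0$ is a clique in $\Cay(G[q],R_q)$, and using \eqref{E:fibres} once more we get
$$f^{1+\epsilon}\leq|X_0-X_0|\leq K^3f.$$
Thus $K\geq|X|^{\epsilon/12}$. This proves the theorem for $d=1$.

\medskip
\emph{Step 3: induction on $d$.} Let $H$ be the commutator subgroup of $G$, and let $\pi\colon G\to G/H$ be the quotient map. By Step 2 and the induction hypothesis, there are $(\epsilon,m^{1/3})$-good graphs $\Cay(G/H,R')$ and $\Cay(H,R'')$, each with $\log\alpha\leq\phi_{3C}(m)$. We take
$$R=\pi^{-1}(R')\cup R''.$$
By a \emph{fibre} of a set $X$ we mean a nonempty intersection of $X$ with a coset of $H$. If $X$ is a clique in $\Cay(G,R)$, then $\pi(X)$ is a clique in $\Cay(G/H,R')$, and each fibre of $X$ is a translate of a clique in $\Cay(H,R'')$. The same holds for independent sets. In particular, $\log\alpha\leq2\phi_{3C}(m)$.

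Let $X$ be a clique with $|X|\geq m$ and $|XX^{-1}|=K|X|$. By the pigeonhole principle, there is $f$ such that the fibres with sizes in $[f,2f)$ contain at least $|X|/\log(2|X|)$ points in total. From now on we consider only these fibres, and we let $Y\subset G/H$ be their image. Then
$$f|Y|\geq\frac{|X|}{2\log(2|X|)}\quad\text{and}\quad |XX^{-1}|\leq K'f|Y|,\qquad\text{where }K'=2K\log(2|X|).$$
For two fibres $U$ and $W$, the set $UW^{-1}$ has at least $f$ elements and lies in a single coset of $H$. So each coset in $YY^{-1}$ contains at least $f$ points of $XX^{-1}$, and hence $|YY^{-1}|\leq K'|Y|$. Now fix a fibre $U$. As $W$ runs over the $|Y|$ fibres, the sets $UW^{-1}$ are disjoint, so one of them has at most $K'f$ elements. Ruzsa's triangle inequality then gives $|UU^{-1}|\leq K'^2f\leq K'^2|U|$.

If $m_0$ is large, then $|U||Y|\geq|X|^{2/3}$, so one of the cliques $U$ and $Y$ has at least $|X|^{1/3}\geq m^{1/3}$ elements. It follows that $K'^2\geq|X|^{\epsilon/3}$. For large $m_0$ this implies $K\geq|X|^{\epsilon/7}$, and the induction is complete.
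\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:main}

Let $\epsilon$, $C$ and $m_0$ be as in Theorem~\ref{T:host}. For bounded $s$ the empty graph has the required properties, provided the constant in Theorem~\ref{T:main} is large enough. So we may assume that $s\geq\max(m_0,2^{2C},4)$ and $s^\epsilon\geq\log s$. Recall also that $s\leq n/\log n$.

Take an $(\epsilon,s)$-good graph $\Cay(G,R)$ from Theorem~\ref{T:host}, and let $\beta$ be its independence number. If $s\leq n^{1/4}$, then
$$\log\beta\leq\phi_C(s)\leq Cn^{1/2}\log s\leq Cn/s.$$
If $s>n^{1/4}$, then
$$\log\beta\leq\phi_C(s)\leq C2^{4C}\log n\leq C2^{4C}n/s.$$
In both cases $\beta\leq N^{O_d(1/s)}$.

Let $T$ be a $p$-random symmetric set with $p=N^{-B/s}$. By Lemmas~\ref{L:cliques} and~\ref{L:thinning}, with probability at least $1/2$ the graph $\Cay(G,R\cap T)$ satisfies $\omega<s$ and $\alpha<4\lceil8\beta n/p\rceil^4$. Since $n\leq N^{1/s}$, the last quantity is at most $N^{O_d(1/s)}$. This proves Theorem~\ref{T:main}.

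\section{Proof of Theorem \ref{T:near}}\label{S:near}

Close to the diagonal we can no longer afford to lose powers of $n$. We will take the degree of $P$ almost as large as Proposition~\ref{P:polyclique} allows. The values of $P$ on a set of size about $s^2$ are then close to being independent, and so Theorem~\ref{T:count} can be applied to independent sets as well.

Put $\mu=(q-1)/2$, and let $\Sigma_r$ be a sum of $r$ independent random variables, each uniform on $\{0,\dots,q-1\}$. Then $M_q(r,D)=q^r\P(\Sigma_r\leq D)$. We need the following standard tail estimates.

\begin{lemma}\label{L:tails}
For all $r\geq1$ and $h\geq0$ we have $\P(\Sigma_r\leq\mu r-h)\leq e^{-h^2/2r}$. There is an absolute constant $c>0$ such that, if $r\geq1/c$ and $0\leq h\leq cr$, then
$$\P(\Sigma_r\leq\mu r-h)\geq c^{1+2h^2/r}.$$
\end{lemma}

\begin{proof}
The upper bound is Hoeffding's inequality. By the central limit theorem, there are $\ell_0$ and $c_0>0$ such that $\P(\Sigma_\ell\leq\mu\ell-\sqrt\ell)\geq c_0$ for all $\ell\geq\ell_0$. Split the $r$ summands into $u=\lfloor2h^2/r\rfloor+1$ blocks, each of length at least $r/2u$. If $c$ is small, this length is at least $\ell_0$. With probability at least $c_0^u$, every block falls below its mean by at least $\sqrt{r/2u}$. The total deviation is then at least $\sqrt{ur/2}\geq h$.
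\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:near}]
Let $G=\F_q^a$ and $L=N^{1/s}$. The hypothesis on $s$ says that $L\geq\log n$. Let $\lambda$ be a large absolute constant, to be chosen later. We may assume that $N$ is large in terms of $\lambda$, because for bounded $N$ the empty graph suffices. If $L\geq n^{1/\lambda^2}$, then $s'=\min(s,\lfloor n/\log n\rfloor)$ is at least $s/2\lambda^2$, and we finish by applying Theorem~\ref{T:main} with $s'$ in place of $s$. So we assume that
\begin{equation}\label{E:range}
\log n\leq L<n^{1/\lambda^2}.
\end{equation}
In particular $s=n/\log L$ lies between $n/\log n$ and $n$. Until the end of the proof, the implied constants and the constants $C_2$ and $C_3$ do not depend on $\lambda$.

Set
$$v=\lfloor\log_q s\rfloor,\qquad j=\sqrt{(4C_1+2)v\ln v},\qquad D=\lfloor2\mu v-2j\rfloor-2.$$
Choose $P$ uniformly from $\mathcal{P}_D$, let $T$ be an independent $p$-random symmetric set with $p=L^{-B}$, and put $S=R_P\cap T$.

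\medskip
\emph{Cliques.} Let $X$ be a clique of size $s$ in $\Cay(G,R_P)$, with $|X-X|=Ks$. Since $D/2+1\leq\mu v-j$, Proposition~\ref{P:polyclique} and Lemma~\ref{L:tails} give
$$s\leq2(2K)^{C_1}q^ve^{-j^2/2v}\leq2(2K)^{C_1}s\,v^{-2C_1-1}.$$
Hence $K\geq v^2/2\geq\log s$. This holds for every $P$, so by Lemma~\ref{L:cliques} the graph $\Cay(G,S)$ is $K_s$-free with probability at least $3/4$.

\medskip
\emph{The probability that $S$ misses a given set.} Put
$$K_0=\lceil L^\lambda\rceil,\qquad k=2\lceil n\rceil K_0,\qquad w=\lfloor\log_q k^2\rfloor,\qquad h=\mu w-D.$$
We have $1\leq k/s=O(L^{\lambda+1})$, so $2v\leq w\leq2v+O(\lambda\log L)$ and
$$0\leq h\leq2j+O(\lambda\log L).$$
Now $v$ has order $\log n$, while $\lambda\log L\leq(\log n)/\lambda$ by \eqref{E:range}. So $h\leq cw$ when $\lambda$ is large. Using both inequalities in \eqref{E:range}, we also get
$$\frac{h^2}{w}=O\left(\log v+\frac{\lambda^2(\log L)^2}{\log n}\right)=O(\log L).$$
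Lemma~\ref{L:tails} therefore gives $\P(\Sigma_w\leq D)\geq L^{-C_2}$ for an absolute constant $C_2$. We put $C_3=C_2+B+1$, and we require that $\lambda\geq2C_3+2$.

Let $Y\subset G$ satisfy $k\leq|Y|\leq k^2$, and let $r=\lfloor\log_q|Y|\rfloor\leq w$. By Lemma~\ref{L:interpolate}(iii), $Y$ has a $D$-interpolating subset of size at least
$$\tfrac12q^r\P(\Sigma_r\leq D)\geq\tfrac16|Y|\,\P(\Sigma_w\leq D)\geq\tfrac16|Y|L^{-C_2}.$$
By Lemma~\ref{L:independent}, there are then at least $\frac1{20}|Y|L^{-C_2}$ points of $Y$ which belong to $S$ independently, each with probability $p/q\geq L^{-B}/3$. As $L$ is large, we conclude that
\begin{equation}\label{E:miss}
\P(S\cap Y=\emptyset)\leq\exp\left(-\tfrac1{60}|Y|L^{-C_2-B}\right)\leq2^{-2|Y|L^{-C_3}}.
\end{equation}

\medskip
\emph{Independent sets.} Consider the $k$-element sets $X$ with $|X-X|\geq K_0k$. We group them according to the integer $K=\lceil|X-X|/k\rceil\geq K_0$. By \eqref{E:miss}, such a set is independent with probability at most $2^{-KkL^{-C_3}}$. We have $\ln k\leq2\ln n\leq K$ and $2n\leq k/K_0$. So by Theorem~\ref{T:count}, the logarithm of the number of sets with a given $K$ is at most
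$$2C_0Kn+k\log(C_0K)\leq\frac{C_0Kk}{K_0}+k\sqrt K\leq\frac{2Kk}{\sqrt{K_0}}\leq\tfrac12KkL^{-C_3}.$$
Since $kL^{-C_3}\geq2n$, the probability that any of these sets is independent is at most $\sum_{K\geq K_0}2^{-Kn}<1/4$. We may therefore fix $S$ so that $\Cay(G,S)$ is $K_s$-free and none of these sets is independent.

Finally, we show that every set $Z$ with $|Z|\geq2K_0k$ contains one of these sets. Fix $U\subset Z$ with $|U|=k/2$. For any set $W$ with $|W|<K_0k$ we have
$$\sum_{z\in Z}|(z-U)\cap W|\leq|U||W|\leq\tfrac12|U||Z|,$$
so for some $z\in Z$ the set $z-U$ has at least $k/4$ points outside $W$. Proceeding greedily, we find at most $4K_0\leq k/2$ points $z\in Z$ for which the sets $z-U$ cover at least $K_0k$ elements. Any $k$-element set $X\subset Z$ containing $U$ and these points has $|X-X|\geq K_0k$. Hence
$$\alpha<2K_0k=4\lceil n\rceil K_0^2\leq sL^{2\lambda+2}=sN^{(2\lambda+2)/s},$$
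which finishes the proof.
\end{proof}

\section{Optimality}\label{S:optimality}

The Erd\H{o}s--Szekeres theorem says that a graph on $N$ vertices with $\omega<s$ satisfies
$$N<\binom{s-1+\alpha}{s-1}\leq\binom{s+\alpha}{s}\leq\left(\frac{e(s+\alpha)}{s}\right)^s,$$
and this rearranges to \eqref{E:ES}. In the ranges of Theorems~\ref{T:main} and~\ref{T:near} we have $N^{1/s}\geq\log\log N$. So for large $N$, every $K_s$-free graph has $\alpha\geq sN^{1/s}/2e$, and both theorems are sharp up to the constant in the exponent.

We finish by showing that the algebraic part of the construction cannot be left out. The proof is Green's second moment argument \cite{green}, carried out for a general density.

\begin{proposition}\label{P:random}
Let $2\leq s\leq n$ and $0\leq p\leq 1$, and let $T$ be a $p$-random symmetric subset of $\F_2^n$. With probability tending to $1$ as $n\to\infty$, the graph $\Cay(\F_2^n,T)$ satisfies
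$$\omega\geq s\quad\text{or}\quad\alpha\geq\tfrac13N^{(\log s)/(4s)}.$$
\end{proposition}

\begin{proof}
Let $m=\lceil\log s\rceil$ and $p_0=N^{-m/2^{m+1}}$, so that $N^{-1/4}\leq p_0\leq N^{-(\log s)/(4s)}$. If $p\leq p_0$, then with high probability $|T|\leq2p_0N$, and so $\alpha\geq N/(|T|+1)\geq1/(3p_0)$.

Suppose that $p>p_0$, and let $M$ be the number of $m$-dimensional subspaces $V$ with $V\setminus\{0\}\subset T$. Each of these is a clique of size at least $s$. A uniformly random $m$-dimensional subspace meets a fixed one in dimension at least $l$ with probability at most $2^{ml}(2^m/N)^l$. For $1\leq l\leq m$ we have $2^l/l\leq2^m/m$, and hence $p^{-2^l}\leq N^{l/2}$. By Chebyshev's inequality,
$$\P(M=0)\leq\frac{\mathrm{Var}(M)}{(\mathbb{E}M)^2}\leq\sum_{l=1}^m\left(\frac{4^m}{N}\right)^lp^{-2^l}\leq\sum_{l\geq1}\left(\frac{4n^2}{\sqrt N}\right)^l=o(1).\qedhere$$
\end{proof}

\end{document}
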